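\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\title[Sampling Times for Block Diagonal Carleson Frames]{A Complete Characterization of Sampling Times for Block Diagonal Carleson Frames with Positive Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{J^kg\}_{k\ge0}$ be a block diagonal Carleson frame with positive spectrum. We characterize all sets $\Lambda\subset[0,\infty)$ for which $\{J^\lambda g\}_{\lambda\in\Lambda}$ is a frame. Krishtal and Miller did this for sets having a natural density; we assume nothing about density or separation. The criterion is that a Dirichlet series with bounded coefficients alternates on $\Lambda$ at the rate prescribed by the spectrum. For sets of finite upper density it is equivalent to explicit inequalities between generalized Vandermonde determinants. When consecutive decay rates are comparable, the frame property survives every dilation of $\Lambda$ exactly when a strict counting condition holds.
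\end{abstract}

\maketitle

\section{Introduction}

A basic problem of dynamical sampling is to decide at which times an evolving state must be observed if it is to be recovered stably \cite{ACKM}. The model case is that of the \emph{Carleson frames} of \cite{ACMT}, which are orbits of one vector under a diagonal operator. Their unusual redundancy was studied in \cite{CHPS,KM1}. Krishtal and Miller \cite{KM} introduced the wider class of \emph{block diagonal Carleson frames}, or BDC frames. These are the frames $\{J^kg\}_{k\ge0}$ for $\ell^2$ with
\[
J=\bigoplus_{i\ge0}\big(z_iI_{n_i}+(1-|z_i|^2)S_{n_i}\big),\qquad n_*=\sup_in_i<\infty,
\]
where $S_n$ is the $n\times n$ lower shift matrix. Throughout this paper $\{J^kg\}_{k\ge0}$ is a BDC frame with $0<z_0<z_1<\cdots<1$, and $\alpha_i=-\log z_i$. We call $\Lambda\subset[0,\infty)$ a \emph{sampling set} if $\{J^\lambda g\}_{\lambda\in\Lambda}$ is a frame, and we write $N_\Lambda(x)=|\Lambda\cap[0,x]|$. The closest earlier results are these.

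\begin{theorem}\label{T:known}\leavevmode
\begin{enumerate}
\item[(i)] \cite[Theorem 1.3]{KM} If $L=\lim_{x\to\infty}N_\Lambda(x)/x$ exists, then $\Lambda$ is a sampling set if and only if $0<L<\infty$.
\item[(ii)] \cite[Theorem 3.1]{Ou} If $J$ is diagonal and $\sup_x|\Lambda\cap[x,x+1]|<\infty$, then $\Lambda$ is a sampling set if and only if $\liminf_i\alpha_i|\Lambda\cap[a/\alpha_i,b/\alpha_i]|>0$ for some $0<a<b$.
\item[(iii)] \cite{Wu1} The condition $N_\Lambda(x)\asymp x$ is not sufficient, even for diagonal $J$.
\end{enumerate}
\end{theorem}

The description of \emph{all} sampling sets is among the problems of Aldroubi recorded in \cite{Ou}. For general $\Lambda$, that paper gives tests in terms of the least eigenvalues of sections of the frame operator, and necessary conditions appear in \cite{GP}. Weighted sampling of positive orbits is studied in \cite{Wu2,KW}; the second paper uses total positivity to treat critical sampling.

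We solve the problem for positive spectrum, with no hypothesis on $\Lambda$. Enumerate the pairs $(i,j)$, $0\le j<n_i$, lexicographically by $k\in\N_0$. For $k=(i,j)$ set
\[
a_k=\alpha_i,\qquad \varphi_k(t)=\sqrt{a_k}\,(a_kt)^je^{-a_kt},
\]
and let $M(t)=|\{k: a_kt\ge1\}|$ count the modes that have decayed by time $t$. Our main result, proved in Section \ref{S:main}, is the following.

\begin{theorem}\label{T:main}
An arbitrary set $\Lambda\subset[0,\infty)$ is a sampling set if and only if
\begin{enumerate}
\item[(1)] $\sup_k\sum_{\lambda\in\Lambda}\varphi_k(\lambda)^2<\infty$, and
\item[(2)] there are a series $F=\sum_kb_k\varphi_k$ with bounded real coefficients and finite subsets $\Lambda_0<\Lambda_1<\cdots$ of $\Lambda$ such that $M=r+O(1)$ on $\Lambda_r$,
\[
(-1)^rF>0\ \text{ on }\Lambda_r,\qquad\text{and}\qquad\inf_r\sum_{\lambda\in\Lambda_r}F(\lambda)^2>0.
\]
\end{enumerate}
\end{theorem}

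The sufficiency proof follows a route developed for Gabor frames in \cite{Gr,DGLST}: alternation gives surjectivity by a theorem of de Boor, Friedland and Pinkus \cite{BFP}, and surjectivity gives the Fredholm property. The principal new point is the converse, in which $F$ is built from the frame operator.

In Section \ref{S:det} we eliminate $F$ when $N_\Lambda(x)=O(x)$. A time $t>0$ is \emph{$\eta$-heavy} if
\[
|\Lambda\cap[t-h,t+h]|\ge\eta h\qquad\text{for }0<h\le t/2.
\]
A positive sequence $T=\{t_k\}_{k\ge0}$ is \emph{lacunary} if $\inf_kt_{k+1}/t_k>1$. A \emph{skeleton} of $\Lambda$ is a lacunary sequence of $\eta$-heavy times, for some fixed $\eta>0$. Put $u_{-1}=0$ and
\begin{equation}\label{E:u}
u_k(t)=\frac1{2\pi\ii}\oint e^{st}\,\frac{\sqrt{a_k}}{s+a_k}\prod_{l<k}\frac{a_l}{s+a_l}\,ds,
\end{equation}
where the contour surrounds all the poles.

\begin{theorem}\label{T:det}
Suppose $N_\Lambda(x)=O(x)$. Then $\Lambda$ is a sampling set if and only if it has a skeleton with $a_kt_k\asymp1$ such that, for some $C$ and $\theta\in(0,1)$ and for both signs,
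\begin{equation}\label{E:det}
\det\big[u_{k\pm1}(t_r)\big]_{r,k=m}^n\le C\theta^{\,n-m}\det\big[u_k(t_r)\big]_{r,k=m}^n\qquad(0\le m\le n).
\end{equation}
If $J$ is diagonal, one may use $\sqrt{a_k}\,z_k^t$ in place of $u_k(t)$, $k\ge0$.
\end{theorem}

For the kernel $e^{-(t-k)^2}$, the inequalities \eqref{E:det} say that long averages of $t_k-k$ stay uniformly inside $(-\frac12,\frac12)$. So \eqref{E:det} is a counterpart of the Avdonin-type condition of Baranov, Belov and Gr\"ochenig \cite{BBG}. If $\sup_ka_k/a_{k+1}<\infty$, condition (1) forces $N_\Lambda(x)=O(x)$, and Theorem \ref{T:det} also describes all sampling sets.

The conditions in Theorem \ref{T:known} do not change when $\Lambda$ is dilated. No such condition can describe all sampling sets: in Example \ref{X:critical}, $s\Sigma$ is a sampling set exactly when $s$ avoids the zeros of a certain lacunary series. Section \ref{S:dil} identifies the property that counting does characterize.

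\begin{theorem}\label{T:dil}
Suppose $\sup_ka_k/a_{k+1}<\infty$. Then $s\Lambda$ is a sampling set for every $s>0$ if and only if $N_\Lambda(x)=O(x)$ and $\Lambda$ has a skeleton $T$ such that, for some $\kappa>1$ and $R\ge1$,
\begin{equation}\label{E:count}
\Big|T\cap\Big[\frac1{Ra_m},\frac R{a_n}\Big]\Big|>\kappa(n-m)\qquad(0\le m\le n).
\end{equation}
The ``if'' direction holds without the assumption on $a_k/a_{k+1}$.
\end{theorem}

Section \ref{S:prelim} collects the tools, including a totally positive basis adapted to the Jordan blocks. Two compactness arguments are deferred to the appendices.

\subsection{Notation and Conventions}
Real powers of $J$ are defined blockwise by the binomial formula, as in \cite{KM}. For sets, $\Lambda_0<\Lambda_1$ means that each point of $\Lambda_0$ precedes each point of $\Lambda_1$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line, but never depend on running indices. For a matrix, $\|\cdot\|_p$ is the operator norm on $\ell^p$. Zero entries are ignored when sign changes are counted, and zeros of functions are counted without multiplicity.

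\section{Preliminaries}\label{S:prelim}

\subsection{A Totally Positive Basis}
By \cite[Theorem 1.2]{KM}, $\{z_i\}$ is a Carleson sequence and $g_{i,j}=c_{i,j}\sqrt{1-z_i^2}$, with $\sup|c_{i,j}|<\infty$ and $\inf|c_{i,0}|>0$. A single factor of the Carleson product gives $1-z_{i+1}\le q(1-z_i)$ for a fixed $q<1$. Since $-\log z/(1-z)$ decreases,
\[
\alpha_{i+1}\le q\alpha_i .
\]
The $(i,j)$ coordinate of $J^tg$ is
\[
\sqrt{1-z_i^2}\sum_{l\le j}c_{i,j-l}\binom tl(1-z_i^2)^lz_i^{t-l}.
\]
As $1-z_i^2\asymp\alpha_i$, this is a combination of $\varphi_{(i,0)}(t),\dots,\varphi_{(i,j)}(t)$ with bounded coefficients, the last of them bounded away from zero. Hence one bounded invertible operator maps $J^tg$ to $(\varphi_k(t))_k$ for all $t$.

In the presence of Jordan blocks the kernel $\varphi_k(t)$ need not be totally positive, so we pass to the functions $u_k$.

\begin{lemma}\label{L:basis}
We have $u_k=\sum_{m\le k}E_{km}\varphi_m$ and $\varphi_k=\sum_{m\le k}E'_{km}u_m$, where
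\[
|E_{km}|+|E'_{km}|\le C\sqrt{a_k/a_m}\le C\theta^{k-m}.
\]
\end{lemma}

\begin{proof}
Expanding $e^{st}$ about $-\alpha_i$ in \eqref{E:u} gives, for $m=(i,j)$,
\[
E_{km}=\frac1{2\pi\ii\,j!\sqrt{\alpha_i}}\oint_{|s+\alpha_i|=(1-q)\alpha_i/2}\Big(1+\frac s{\alpha_i}\Big)^j\frac{\sqrt{a_k}}{s+a_k}\prod_{l<k}\frac{a_l}{s+a_l}\,ds.
\]
This vanishes for $m>k$. On the circle, $|s+a_l|\ge c\max(\alpha_i,a_l)$ for all $l$. The factors of the product have modulus at most $1+C\alpha_i/a_l$ if $a_l>\alpha_i$, and at most $Ca_l/\alpha_i$ otherwise. So the product is bounded, and the estimate for $E_{km}$ follows.

By Newton's interpolation formula, the polynomial
\[
s\mapsto\sum_{m\le k}a_m^{-1/2}u_m(t)\prod_{l<m}(1+s/a_l)
\]
interpolates $e^{st}$ at $-a_0,\dots,-a_k$, with multiplicities. For $k=(i,j)$, apply $a_k^{j+1/2}\partial_s^j$ at $s=-a_k$. The products are uniformly bounded on $|s|\le2a_k$, so Cauchy's estimate bounds $E'_{km}$.
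\end{proof}

Thus $\Lambda$ is a sampling set if and only if
\begin{equation}\label{E:frame}
\sum_{\lambda\in\Lambda}\Big|\sum_kb_ku_k(\lambda)\Big|^2\asymp\|b\|_2^2\qquad(b\in\ell^2).
\end{equation}
The same is true with $\varphi_k$ in place of $u_k$, and the two systems give the same class of series with bounded coefficients.

A matrix is \emph{strictly totally positive} (STP) if all its minors are positive. The functions $u_k/\sqrt{a_k}$ are transition probabilities of a pure birth process, and their total positivity is classical \cite{Ka}. We include a proof of the strict form.

\begin{lemma}\label{L:stp}
A nontrivial combination of $p$ of the $u_k$ has at most $p-1$ positive zeros, and $[u_k(t_r)]$ is STP whenever $0<t_0<t_1<\cdots$. Moreover, $e^{a_kt}u_k(t)$ is nondecreasing for $t>0$.
\end{lemma}

\begin{proof}
For $t>0$, $u_k(t)$ is a positive multiple of a divided difference of $s\mapsto e^{st}$, hence positive. The last assertion follows because $u_k'+a_ku_k$ is a positive multiple of $u_{k-1}$.

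Let $F=\sum_{k\le n}b_ku_k$ be real with $b_n\ne0$, and put $F_k=\prod_{l<k}(1+a_l^{-1}\partial_t)F$. By \eqref{E:u},
\[
F_k(0)=\sqrt{a_k}\,b_k,\qquad F_n=\sqrt{a_n}\,b_ne^{-a_nt},\qquad(e^{a_kt}F_k)'=a_ke^{a_kt}F_{k+1}.
\]
Let $Z_k$ be the number of positive zeros of $F_k$, and $\sigma_k$ its sign just to the right of $0$. Then $\sigma_k$ is the sign of $b_k$ if $b_k\neq0$, and equals $\sigma_{k+1}$ otherwise. Rolle's theorem gives $Z_k\le Z_{k+1}+1$. If $\sigma_k=\sigma_{k+1}$, then $|e^{a_kt}F_k|$ increases at first, and so $Z_k\le Z_{k+1}$. Therefore $Z_0$ is at most the number of sign changes of $b$, which proves the first assertion.

Consequently no minor vanishes, and the sign of a minor does not depend on the points. Let the last point tend to infinity. Since $u_k\sim E_{kk}\varphi_k$, we have $u_k/u_{k+1}\to0$, and positivity follows by induction on the size.
\end{proof}

\subsection{Matrix Lemmas}
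We use the following standard facts about a finite STP matrix $A$; see \cite{Ka}, and \cite{BJP} for (T3).
\begin{enumerate}
\item[(T1)] $Ax$ has no more sign changes than $x$.
\item[(T2)] If $A$ is square and $B=A^{-1}$, then $(-1)^{i+k}B_{ik}>0$. Hence $\|B\|_\infty\le\|x\|_\infty/c$ whenever $(-1)^r(Ax)_r\ge c$ for all $r$.
\item[(T3)] Let $l$ be the first or last index of the square matrix $A$, and let $B'$ be the inverse of $A$ with row and column $l$ deleted, padded with zeros. Then
\[
|B_{ik}|=|B'_{ik}|+|B_{il}B_{lk}|/B_{ll}.
\]
\end{enumerate}
Here (T3) is the Schur complement formula combined with the signs in (T2). We also need a fact about any invertible $n\times n$ matrix $A$.
\begin{enumerate}
\item[(T4)] If the numbers of rows and columns of a submatrix add up to more than $n$, then the moduli of its entries sum to at least $1/\|A^{-1}\|_p$, for every $p$.
\end{enumerate}
Indeed, replacing that submatrix by zero makes $A$ singular.

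The next lemma is due to de Boor, Friedland and Pinkus \cite{BFP}.

\begin{lemma}\label{L:bfp}
Let $A=[A_{rk}]_{r,k\ge0}$ be STP with summable rows. If $b$ is real, $\|b\|_\infty\le1$ and $(-1)^r(Ab)_r\ge c$ for all $r$, then $\|A^\top y\|_1\ge\frac c4\|y\|_1$ for finitely supported $y$.
\end{lemma}

\begin{proof}
Given $n$, take an initial $n\times N$ section $A'$, and the corresponding part $b'$ of $b$, with $(-1)^r(A'b')_r\ge c/2$. Choose $1<p<\infty$ with $N^{1/p}\le2$, and let $x$ minimize $\|x\|_p$ subject to $A'x=A'b'$. Then $\|x\|_\infty\le2$. By the Lagrange condition, $x$ has the signs of a vector in the row space of $A'$. Applying (T1) to $A'$ and to its transpose shows that $x$ has exactly $n-1$ sign changes.

So $x=Y\xi$, where $\xi\in\{\pm1\}^n$, the entries of $Y$ lie in $[0,2]$, and the columns of $Y$ have nonempty, successive supports. The matrix $A'Y$ is STP. By (T2), $Y(A'Y)^{-1}$ is a right inverse of $A'$ with norm at most $4/c$ on $\ell^\infty$. Now transpose.
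\end{proof}

The following is a familiar form of spectral invariance; compare \cite{Ja}.

\begin{lemma}\label{L:loc}
Let $A$ be a finite or infinite matrix with $|A_{rk}|\le C\theta^{|r-k|}$. Suppose that, for some $p\in[1,\infty]$, $\|Ax\|_p\ge c\|x\|_p$ for all finitely supported $x$. Then there is $\gamma=\gamma(C,\theta,c)>0$ such that
\[
|x_m|\le\frac2c\sum_re^{-\gamma|r-m|}|(Ax)_r|
\]
for all such $x$ and all $m$. In particular, $A$ is bounded below on these vectors in every $\ell^p$ norm, with a bound depending only on $C,\theta,c$.
\end{lemma}

\begin{proof}
Let $W=\operatorname{diag}(e^{-\gamma|k-m|})_k$. The entries of $WAW^{-1}-A$ are bounded by $C\theta^{|r-k|}(e^{\gamma|r-k|}-1)$, so its norm is at most $c/2$ for small $\gamma$. Hence $\|WAx\|_1\ge\|WAx\|_p\ge\frac c2\|Wx\|_p\ge\frac c2|x_m|$.
\end{proof}

\subsection{The Bessel Property}
Put $w(t)^2=\sum_k\varphi_k(t)^2$.

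\begin{lemma}\label{L:bessel}
For all $k$ and $t\ge0$,
\begin{equation}\label{E:decay}
\varphi_k(t)+u_k(t)\le C\theta^{|k-M(t)|}w(t).
\end{equation}
The upper bound in \eqref{E:frame}, condition \textup{(1)} of Theorem \ref{T:main}, and the condition
\begin{equation}\label{E:mass}
\sup_l\sum_{\lambda\in\Lambda,\ M(\lambda)=l}w(\lambda)^2<\infty
\end{equation}
are equivalent. They imply that $\Lambda$ is locally finite.
\end{lemma}

\begin{proof}
Let $l$ be the first index with $\alpha_lt<1$, and let $k=(i,j)$. If $i\ge l$, then $\varphi_k(t)\le\sqrt{\alpha_i}\le3q^{(i-l)/2}\varphi_{(l,0)}(t)$. If $i=l-1$, use $\varphi_k\le w$. If $i<l-1$, then $x=\alpha_it\ge\alpha_i/\alpha_{l-1}\ge q^{i-l+1}$, and
\[
\varphi_k(t)/\varphi_{(l-1,0)}(t)\le x^{j+1/2}e^{-(1-q)x}\le C/x.
\]
This proves \eqref{E:decay} for $\varphi_k$, and Lemma \ref{L:basis} transfers it to $u_k$.

The upper bound implies (1) by testing on coordinate vectors, and (1) with $k=0$ gives local finiteness. By \eqref{E:decay}, $w(t)^2\le2\sum_{|k-M(t)|\le R}\varphi_k(t)^2$ for a fixed $R$, so (1) implies \eqref{E:mass}. Finally, \eqref{E:mass} gives the upper bound, because
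\[
\Big|\sum_kb_ku_k(\lambda)\Big|^2\le Cw(\lambda)^2\sum_k\theta^{|k-M(\lambda)|}|b_k|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:codim}
If the upper bound in \eqref{E:frame} holds, and the lower bound holds on a closed subspace of finite codimension, then $\Lambda$ is a sampling set. In particular, finitely many points may be deleted from a sampling set.
\end{lemma}

\begin{proof}
Use the system $\{\varphi_k\}$. The distance from the $k$th coordinate vector to the subspace tends to zero, so $\liminf_i\sum_\lambda\alpha_ie^{-2\alpha_i\lambda}>0$. Since $\alpha e^{-2\alpha\lambda}\le1/\lambda$, dominated convergence forces $\sum_{\lambda\ge1}1/\lambda=\infty$. Under this M\"untz condition $\{J^\lambda g\}_{\lambda\in\Lambda}$ is complete \cite[Theorem 1.4]{KM}. The analysis operator is therefore injective, and its range is closed.
\end{proof}

\section{Characterization of Sampling Sets}\label{S:main}

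\subsection{Necessity}
We first construct alternating sums of finite length.

\begin{proposition}\label{P:finite}
Let $\Lambda\subset(0,\infty)$ be a sampling set. For each $n\ge2$ there are a real sum $F_n=\sum_{k<n}b_ku_k$ and points $0=s_0<s_1<\cdots<s_n=\infty$ such that $\|b\|_\infty\le C$ and, for $0\le r<n$ and $I_r=(s_r,s_{r+1})$,
\[
(-1)^rF_n>0\text{ on }I_r,\qquad\max_{k<n}\sum_{\lambda\in\Lambda\cap I_r}|F_n(\lambda)|u_k(\lambda)\ge1,\qquad|M(s_r)-r|\le C.
\]
The constant $C$ does not depend on $n$.
\end{proposition}

\begin{proof}
Let $G_n=[\sum_\lambda u_k(\lambda)u_m(\lambda)]_{k,m<n}$. Then $G_n\ge cI$, and its entries are at most $C\theta^{|k-m|}$ by Lemma \ref{L:bessel}. By Lemma \ref{L:loc}, the solution of $(G_nb)_k=(-1)^k$ satisfies $\|b\|_\infty\le C$. The corresponding sum $F_n$ obeys $|F_n|\le Cw$ and
\[
\sum_{\lambda\in\Lambda}F_n(\lambda)u_k(\lambda)=(-1)^k\qquad(k<n).
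\]
Its sign changes cut $(0,\infty)$ into intervals $I_0,\dots,I_{p-1}$, and $p\le n$ by Lemma \ref{L:stp}. Put $A_{rk}=\sum_{\lambda\in\Lambda\cap I_r}|F_n(\lambda)|u_k(\lambda)$. Then, with one fixed sign,
\begin{equation}\label{E:alt}
\sum_{r<p}(-1)^rA_{rk}=\pm(-1)^k\qquad(k<n).
\end{equation}
By multilinearity of determinants, the nonzero rows of $A$ form an STP matrix. By (T1), no combination of fewer than $n$ of them has $n-1$ sign changes. Hence $p=n$. Moreover, every row has an entry at least $1$, since otherwise that row could be dropped from \eqref{E:alt} without affecting the signs. As $p=n$, $F_n$ has no further positive zeros. Replacing $F_n$ by $-F_n$ if necessary gives the first two assertions.

By \eqref{E:alt} and (T2) applied to $A^\top$, we have $\|A^{-1}\|_1\le1$. Let $1\le r<n$ and $l=M(s_r)$. If $l<r$, then \eqref{E:decay} and \eqref{E:mass} show that the entries in rows $<r$ and columns $\ge r-1$ sum to at most $C\theta^{r-l}$. If $l>r$, the entries in rows $\ge r$ and columns $\le r$ sum to at most $C\theta^{l-r}$. In both cases (T4) bounds $|l-r|$.
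\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:main}]
Condition (1) holds by Lemma \ref{L:bessel}. By Lemma \ref{L:codim} we may delete $0$ from $\Lambda$ and apply Proposition \ref{P:finite}. The Cauchy--Schwarz inequality and the upper frame bound give $\sum_{\Lambda\cap I_r}F_n^2\ge c$.

For fixed $r$ and $n>r+1$, the sets $\Lambda\cap I_r$ lie in one finite set. Pass to a diagonal subsequence along which each of them is eventually constant and each coefficient of $F_n$ converges. Then $F_n$ converges pointwise to a series $F$ with bounded coefficients. Removing the zeros of $F$ from the limiting sets gives the sets $\Lambda_r$ of (2).
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of sufficiency in Theorem \ref{T:main}]
After discarding $\Lambda_0,\Lambda_1$ and renumbering, all $\Lambda_r$ lie in $(0,\infty)$. Rewrite $F$ as $\sum b_ku_k$ with $b$ bounded, and put
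\[
A_{rk}=\sum_{\lambda\in\Lambda_r}|F(\lambda)|u_k(\lambda).
\]
This matrix is STP, and $(-1)^r(Ab)_r=\sum_{\Lambda_r}F^2\ge c$. Lemma \ref{L:bessel} gives $|F|\le Cw$ and $\sum_{\Lambda_r}w^2\le C$, and hence $A_{rk}\le C\theta^{|r-k|}$. By Lemmas \ref{L:bfp} and \ref{L:loc}, $\|A^\top y\|_2\ge c_0\|y\|_2$ for some $c_0>0$. So $A$ maps $\ell^2$ onto $\ell^2$.

Next we bound the dimension of $\ker A$; compare \cite[Section 3]{DGLST}. Let $P_n$ project onto the first $n$ coordinates. Choose $R$ with $\|(I-P_{n+R})A^\top P_n\|_2\le c_0/2$ for all $n$. Then
\[
\|(I-P_{n+R})x\|_2\le\tfrac12\|x\|_2
\]
on the $n$-dimensional space $V_n=\operatorname{ran}(A^\top P_n)$. If $V\subset\ker A$ is finite dimensional, the same inequality holds on $V$ for large $n$. Since $V\perp V_n$, it holds on $V\oplus V_n$ with $1/\sqrt2$ in place of $1/2$. So $P_{n+R}$ is injective there, and $\dim V\le R$.

Thus $A$ is bounded below on a closed subspace of finite codimension. By Cauchy--Schwarz, $\|Ax\|_2^2\le C\sum_{\lambda\in\Lambda}|\sum_kx_ku_k(\lambda)|^2$, and Lemma \ref{L:codim} finishes the proof.
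\end{proof}

\begin{remark}
Suppose $J$ also has a nilpotent block of size $\nu$, so that its powers are defined on $\{0,\dots,\nu-1\}\cup(\nu-1,\infty)$. The powers beyond $\nu-1$ vanish on this block, and $g,\dots,J^{\nu-1}g$ project to a basis of it. By Lemma \ref{L:codim}, $\Lambda$ is then a sampling set exactly when it contains $0,\dots,\nu-1$ and satisfies Theorem \ref{T:main} for the invertible part of $J$. This removes the density hypothesis from \cite[Theorem 4.1]{KM} as well.
\end{remark}

\subsection{Examples}
In both examples $J$ is diagonal.

\begin{example}\label{X:critical}
Let $a_k=2^{-k}$, $\Sigma_r=\{2^r+j2^{-r}:0\le j<2^r\}$ and $\Sigma=\bigcup_{r\ge0}\Sigma_r$. (A clustered set also underlies Theorem \ref{T:known}(iii).) We claim that $s\Sigma$ is a sampling set if and only if
\[
\Theta(s)=\sum_{k\in\Z}(-1)^k\sqrt{2^ks}\;e^{-2^ks}\ne0.
\]
Condition (1) is clear. For $\lambda\in s\Sigma_r$ and $0\le n\le\infty$,
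\[
\sqrt\lambda\sum_{k=0}^n(-1)^k\varphi_k(\lambda)=(-1)^r\Theta(s)\mathbf 1_{r\le n}+O\big(2^{-r/2}+2^{-|r-n|/2}\big).
\]
If $\Theta(s)\ne0$, the case $n=\infty$ gives (2) after finitely many clusters are discarded. If $\Theta(s)=0$, the finite sums stay bounded in $\ell^2(s\Sigma)$ while their coefficient norms tend to infinity. Both cases occur, since $\Theta(2s)=-\Theta(s)$ and $\int_1^2\Theta(s)s^{\ii\omega-1}ds=\Gamma(\frac12+\ii\omega)\ne0$ for $\omega=\pi/\log2$.
\end{example}

\begin{example}
Let $a_k=2^{-k^2}$. For $r\ge2$, let $\Lambda_r$ consist of $2^{r^2}$ points of $[2^{r^2-r},2^{r^2-r}+1]$. On $\Lambda_r$ we have $M=r$, $\varphi_r\sim\sqrt{a_r}$ and $\sum_{k\ne r}\varphi_k=o(\sqrt{a_r})$. So \eqref{E:mass} holds, and $F=\sum(-1)^k\varphi_k$ shows that $\bigcup\Lambda_r$ is a sampling set. Its lower density is $0$ and its upper density is $\infty$. For any fixed $0<a<b$, it misses all but finitely many of the windows in Theorem \ref{T:known}(ii).
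\end{example}

\section{Sets of Finite Upper Density}\label{S:det}

In this section $N_\Lambda(x)=O(x)$. Deleting $0$, we may assume that $N_\Lambda(x)\le Kx$ for all $x>0$. Put $y_k=-\log a_k$ and $U_k(x)=e^{x/2}u_k(e^x)$. For $k=(i,j)$ we have
\[
e^{x/2}\varphi_k(e^x)=\psi_j(x-y_k),\qquad\psi_j(x)=\exp\big((j+\tfrac12)x-e^x\big),
\]
and $|\psi_j(x)|+|\psi_j'(x)|\le Ce^{-|x|/2}$. Each unit interval contains boundedly many $y_k$, so Lemma \ref{L:basis} yields
\begin{equation}\label{E:log}
|U_k(x)|+|U_k'(x)|\le Ce^{-|x-y_k|/4}.
\end{equation}
The sum of $1/\lambda$ over $\Lambda\cap[e^x,e^{x+1}]$ is at most $eK$. Hence $\sum_\lambda u_k(\lambda)/\sqrt\lambda\le CK$, and the upper bound in \eqref{E:frame} holds with constant $CK$, where $C$ depends only on $J$.

\subsection{Stable Skeletons}
For a lacunary sequence $T$ let $A(T)=[\sqrt{t_r}\,u_k(t_r)]_{r,k\ge0}$, and let $A_{m,n}(T)$ be its section with indices in $[m,n]$. By \eqref{E:log}, moving each $\log t_r$ by at most $\epsilon\le1$ changes $A(T)$ by a matrix whose absolute row and column sums are $O(\epsilon)$.

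\begin{lemma}\label{L:skeleton}
If $T$ is a skeleton of $\Lambda$ and $A(T)$ is bounded below on $\ell^2$, then $\Lambda$ is a sampling set.
\end{lemma}

\begin{proof}
Given $F=\sum b_ku_k$, let $\lambda_r$ minimize $|F|$ on $\Lambda\cap[(1-\epsilon)t_r,(1+\epsilon)t_r]$. For small $\epsilon$ these intervals are disjoint, and $A(\{\lambda_r\})$ is bounded below uniformly in the choice of the $\lambda_r$. Therefore $\sum_\Lambda|F|^2\ge\eta\epsilon\sum_rt_r|F(\lambda_r)|^2\ge c\|b\|_2^2$.
\end{proof}

Call a lacunary sequence $T$ \emph{stable} if $a_kt_k\asymp1$ and $\sup_n\|A_{0,n}(T)^{-1}\|_\infty<\infty$. Stability is preserved by dilations close to $1$. If $T$ is stable, then \eqref{E:log}, Lemma \ref{L:loc} and (T3) give
\begin{equation}\label{E:inverse}
|(A_{m,n}(T)^{-1})_{ik}|\le C\theta^{|i-k|}.
\end{equation}
In particular, $A(T)$ is bounded below on $\ell^2$.

\begin{proposition}\label{P:stable}
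$\Lambda$ is a sampling set if and only if it has a stable skeleton.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{L:skeleton}. Let $\Lambda$ be a sampling set. Each $\lambda\le x$ that is not $\eta$-heavy is the center of an interval in $[0,2x]$, of some length $2h$, containing fewer than $\eta h$ points of $\Lambda$. A minimal subcover has overlap at most two, so there are at most $2\eta x$ such $\lambda$. Their contribution to \eqref{E:frame} is $O(\eta)\|b\|_2^2$. For small $\eta$, the set $\Lambda'$ of $\eta$-heavy points is thus a sampling set.

Apply Proposition \ref{P:finite} to $\Lambda'$. Since $\sum_\lambda u_k(\lambda)/\sqrt\lambda\le C$, there are $t_r\in\Lambda'\cap I_r$ with
\[
(-1)^r\sqrt{t_r}\,F_n(t_r)\ge c\qquad(r<n).
\]
The functions $e^{x/2}F_n(e^x)$ are uniformly Lipschitz by \eqref{E:log}, so $t_{r+1}/t_r\ge1+c$. By (T2), the inverse of $[\sqrt{t_r}\,u_k(t_r)]_{r,k<n}$ is bounded on $\ell^\infty$, uniformly in $n$.

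If $\log t_r>y_r$, consider the rows $\ge r$ and columns $\le r$ of this matrix. Otherwise consider the rows $\le r$ and columns $\ge r$. These entries sum to at most $Ce^{-|\log t_r-y_r|/4}$, so (T4) gives $a_rt_r\asymp1$, uniformly in $n$. Hence each $t_r$ takes only finitely many values as $n$ varies. A diagonal subsequence produces a skeleton, which is stable by (T3).
\end{proof}

\subsection{The Determinant Condition}
The next lemma is proved in Appendix \ref{A:short}.

\begin{lemma}\label{L:short}
If $T$ is lacunary and $a_kt_k\asymp1$, then $\inf_m\det A_{m,m+L}(T)>0$ for every $L$.
\end{lemma}

The argument below is modelled on Baxter's treatment of the Szeg\H o recursion \cite{Ba}. Ratios of minors take the place of the reflection coefficients.

\begin{proposition}\label{P:det}
A lacunary sequence with $a_kt_k\asymp1$ is stable if and only if it satisfies \eqref{E:det}.
\end{proposition}

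\begin{proof}
Write $\Delta^\pm_{m,n}$ and $\Delta_{m,n}$ for the determinants on the left and right of \eqref{E:det}. Let $B=B^{m,n}=A_{m,n}(T)^{-1}$ and $L=n-m\ge1$. Cramer's rule gives
\begin{equation}\label{E:cramer}
\frac{|B_{mn}|}{B_{nn}}=\frac{\Delta^+_{m,n-1}}{\Delta_{m,n-1}},\qquad
\frac{|B_{nm}|}{B_{mm}}=\frac{\Delta^-_{m+1,n}}{\Delta_{m+1,n}}.
\end{equation}
Repeated use of (T3) gives $B_{ii}\ge1/A(T)_{ii}\ge c$. So \eqref{E:inverse} implies \eqref{E:det}.

Conversely, assume \eqref{E:det}. By Lemma \ref{L:short}, the matrices $B^{m,m+L}$ are bounded in $m$ for each fixed $L$. By (T3) and \eqref{E:cramer},
\[
B^{m+1,n}_{nn}\ge(1-C\theta^{2L})B_{nn},\qquad B^{m,n-1}_{mm}\ge(1-C\theta^{2L})B_{mm}.
\]
Hence $B_{mm}$ and $B_{nn}$ are bounded uniformly in $m$ and $n$, and $|B_{mn}|+|B_{nm}|\le C\theta^L$.

Let $K_L<\infty$ be the supremum, over $m$, of the moduli of the entries in the first and last rows and columns of $B^{m,m+L}$. By (T3),
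\begin{equation}\label{E:rec}
|B_{in}|\le|B^{m+1,n}_{in}|+C\theta^LK_L,
\end{equation}
where the first term is zero if $i=m$. The other three sides of $B$ satisfy analogous estimates. So $K_L\le K_{L-1}+C\theta^LK_L$, and $\sup_LK_L<\infty$. Iterating \eqref{E:rec} now gives $|B_{in}|\le C\theta^{n-i}$, and likewise $|B_{ni}|\le C\theta^{n-i}$. Finally, removing last indices one at a time in (T3),
\[
|B^{0,n}_{ik}|=\sum_{l=\max(i,k)}^n\frac{|B^{0,l}_{il}B^{0,l}_{lk}|}{B^{0,l}_{ll}}\le C\theta^{|i-k|}.
\]
Thus $T$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
Combine Propositions \ref{P:stable} and \ref{P:det}. The only properties of $u_k$ used are those in Lemmas \ref{L:basis} and \ref{L:stp}. For diagonal $J$ they also hold for $\sqrt{a_k}\,z_k^t$, because generalized Vandermonde matrices are STP.
\end{proof}

\section{Dilations of the Sampling Times}\label{S:dil}

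The determinant condition shows that one stable sequence cannot stay a full step ahead of another for long.

\begin{lemma}\label{L:sturm}
If $T$ and $T'$ are stable, there are $\epsilon>0$ and $L$ such that $t'_k\ge e^{-\epsilon}t_{k+1}$ never holds for $L$ consecutive values of $k$.
\end{lemma}

\begin{proof}
Since $e^\epsilon T'$ is stable for small $\epsilon$, it suffices to exclude long runs of $t'_k\ge t_{k+1}$. For $0<\tau_m<\cdots<\tau_{n-1}$ put
\[
\rho(\tau_m,\dots,\tau_{n-1})=\frac{\det[u_{k+1}(\tau_r)]_{r,k=m}^{n-1}}{\det[u_k(\tau_r)]_{r,k=m}^{n-1}}.
\]
This ratio increases in each variable. To see this, move one point from $\tau$ to $\tau'>\tau$, preserving the order. Apply the Desnanot--Jacobi identity to the matrix of $u_m,\dots,u_n$ at $\tau$, $\tau'$ and the other points, singling out the rows $\tau,\tau'$ and the columns $m,n$. It expresses the numerator of the increment of $\rho$ as a product of two positive minors.

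Suppose $t'_k\ge t_{k+1}$ for $m\le k<n$. Moving the points one at a time, starting with the last, and using Proposition \ref{P:det}, we get
\[
C\theta^{n-m}\ge\rho(t'_m,\dots,t'_{n-1})\ge\rho(t_{m+1},\dots,t_n)\ge c\,\theta^{m-n}.
\]
This bounds $n-m$.
\end{proof}

The sufficiency part of Theorem \ref{T:dil} rests on the following proposition, which is proved in Appendix \ref{A:count}.

\begin{proposition}\label{P:count}
If a lacunary sequence $T$ satisfies \eqref{E:count} with $\kappa>1$, then $A(T)$ is bounded below on $\ell^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:dil}]
The stated conditions are invariant under dilation, so they are sufficient by Proposition \ref{P:count} and Lemma \ref{L:skeleton}.

Suppose every $s\Lambda$ is a sampling set. Condition (1) gives $N_\Lambda(1/a_k)\le C/a_k$, so $N_\Lambda(x)=O(x)$. Let $T=T^0$ be a stable skeleton of $\Lambda$, and choose $S$ with $St_k\ge t_{k+1}$ for all $k$. By Proposition \ref{P:stable}, for each $s$ there is a skeleton of $\Lambda$ whose dilates by all factors near $s$ are stable. By compactness there are $1=s_0<\cdots<s_p=S$ and skeletons $T^1,\dots,T^p$ of $\Lambda$ such that $s_{j-1}T^j$ and $s_jT^j$ are stable.

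Choose $\epsilon>0$ smaller than a third of every logarithmic gap of $T^0,\dots,T^p$. Take it also so small that Lemma \ref{L:sturm} applies, with $2\epsilon$ and in either order, to the pairs $(s_jT^j,s_jT^{j+1})$, $0\le j<p$, and $(T,ST^p)$. Call a point $t\in\bigcup_jT^j$ \emph{spare} if $|\log(t/t_k)|>\epsilon$ for all $k$. We claim that, for some $L$, every interval $[t_m,t_{m+L}]$ contains a spare point.

Suppose not. In such an interval without spare points, the points of $T^j$ are logarithmically $\epsilon$-close to distinct points of $T$. Since $t^j_k\asymp t_k$, the numbers of points of $T^j$ and of $T$ in any interval differ by at most a constant. So each $T^j$ misses only boundedly many of these $t_k$. We obtain arbitrarily long ranges of $k$ on which
\[
|\log(t^j_{k+d_j}/t_k)|\le\epsilon\qquad(0\le j\le p),
\]
with integers $d_j$ that are constant on the range, and $d_0=0$. If $d_{j+1}>d_j$, then $t^j_i\ge e^{-2\epsilon}t^{j+1}_{i+1}$ on a long range of $i$, contrary to Lemma \ref{L:sturm}. The case $d_{j+1}<d_j$ is symmetric. Hence $d_p=0$. But then $St^p_k\ge e^{-\epsilon}t_{k+1}$ on a long range, which again contradicts the lemma. The claim follows.

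Add to $T$ one spare point from each interval $[t_{2iL},t_{(2i+1)L}]$. The result is a skeleton with more than $(1+\frac1{2L})(n-m)$ points in $[t_m,t_{n+4L}]$. Since $t_m\asymp1/a_m$ and $t_{n+4L}\asymp1/a_n$, it satisfies \eqref{E:count}.
\end{proof}

\begin{remark}
The sufficiency part of Theorem \ref{T:known}(i) is a special case. Suppose $\Lambda$ has finite positive density, and let $\epsilon>0$. Only $O(\eta x)$ points of $\Lambda\cap(0,x]$ fail to be $\eta$-heavy. So for small $\eta$ every distant interval $[x,(1+\epsilon)x]$ contains an $\eta$-heavy point. Taking $\epsilon$ small gives a skeleton satisfying \eqref{E:count} with any prescribed $\kappa$.
\end{remark}

\appendix

\section{Sections of Bounded Size}\label{A:short}

\begin{proof}[Proof of Lemma \ref{L:short}]
Suppose the determinants tend to zero along a sequence of $m$. We pass to subsequences freely, so assume that each difference $y_{m+j+1}-y_{m+j}$, $0\le j<L$, converges in $[0,\infty]$. By \eqref{E:log}, the matrix becomes block diagonal across the infinite gaps. Replacing it by one of the blocks, we may assume that all the limits are finite. Then the points $a_mt_{m+j}$, $0\le j\le L$, converge to $L+1$ distinct positive numbers.

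By Lemma \ref{L:basis}, the functions $a_m^{-1/2}u_{m+j}(t/a_m)$ are bounded by $C|t|^{-1/2}$ in the sector $|\arg t|<\pi/4$. So they converge locally uniformly to analytic functions $v_j$. The same lemma gives $|E_{kk}|\asymp1$ and, uniformly in $k$,
\[
u_k(t/a_k)=\varphi_k(t/a_k)\big(E_{kk}+O(1/t)\big)\qquad(t\ge1).
\]
Thus $v_0,\dots,v_L$ are nonzero and have distinct orders of decay at infinity, so they are linearly independent. The analytic function $e^tv_0(t)$ is nonnegative and nondecreasing on $(0,\infty)$, hence positive. By Lemma \ref{L:stp}, real combinations of $v_0,\dots,v_L$ have at most $L$ sign changes on $(0,\infty)$.

Since the limiting determinant vanishes, a nonzero real combination $h$ has $L+1$ distinct positive zeros. Suppose it changes sign at $p$ of them. After replacing $h$ by $-h$ if necessary, at least half of the others are strict local minima. For small $\epsilon>0$, $h-\epsilon v_0$ then has at least $p+(L+1-p)$ sign changes, a contradiction.
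\end{proof}

\section{Counting Zeros}\label{A:count}

We combine Beurling's method of weak limits with Rolle's theorem, a pairing used for shift-invariant spaces in \cite{GRS}. Let $Y\subset\R$ have gaps at least $\log(1/q)$ and carry multiplicities $1\le n_y\le n_*$. Write $n(I)=\sum_{y\in Y\cap I}n_y$. For a polynomial $P$, let $\|P\|$ be the largest modulus of its coefficients.

\begin{lemma}\label{L:unique}
Let
\[
F(t)=\sum_{y\in Y}e^{-y/2}P_y(te^{-y})\exp(-te^{-y}),\qquad t>0,
\]
where $P_y$ is a real polynomial, $\deg P_y<n_y$, and $\|P_y\|\le Ce^{|y|/4}$. Let $\kappa>1$ and $R\ge1$. Suppose that, for all $y\le y'$ in $Y$, the function $F$ has more than $\kappa(n([y,y'])-1)$ zeros in $[e^y/R,Re^{y'}]$. Then all $P_y$ vanish.
\end{lemma}

\begin{proof}
Suppose not. Call $v\in Y$ \emph{dominant} if $P_v\ne0$ and $\|P_y\|\le e^{(y-v)/3}\|P_v\|$ for all $y\ge v$. By the growth bound, there is a dominant point at or to the right of every $y$ with $P_y\ne0$.

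For dominant $v$ and real $u<v$, apply $\prod_{y\in Y\cap[u,v)}(1+e^y\partial_t)^{n_y}$ to $F$. Then replace $t$ by $e^vt$ and divide by $e^{-v/2}\|P_v\|$. The terms with $u\le y<v$ disappear. We are left with $H^++H^-$, coming from $y\ge v$ and from $y<u$.

For $y'\ge v$, the operator acts on $P_{y'}$ as $\prod_y(1+e^{y-y'}(\partial-1))^{n_y}$. The numbers $e^{y-y'}$ are at most $q$ and have bounded sum. So this map and its inverse are uniformly bounded on polynomials of degree less than $n_*$. Hence
\[
H^+(t)=\sum_{y\ge v}Q_y(te^{v-y})\exp(-te^{v-y}),\qquad\|Q_v\|\ge c,\quad\|Q_y\|\le Ce^{-(y-v)/6}.
\]
As $u$ and $v$ vary, these functions form a normal family of entire functions. No limit is zero, because for $t\le-1$ the terms with $y>v$ sum to $O(|t|^{n_*}e^{q|t|})$. By compactness there are $p$ and $c_0>0$ such that $\max_{j\le p}|\partial^jH^+|\ge2c_0$ on $[0,R]$, for all $u,v$. So $[0,R]$ splits into boundedly many intervals, on each of which one of these derivatives has modulus at least $c_0$. Rolle's theorem now gives a constant $C_0$ with the following property.

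\smallskip
\noindent$(*)$ If $\max_{j\le p}|\partial^jH^-|<c_0$ on $[\tau,R]$, where $\tau>0$, then $H^++H^-$ has at most $C_0$ zeros there, and $F$ has at most $n([u,v))+C_0$ zeros in $[\tau e^v,Re^v]$.
\smallskip

Suppose first that $Y$ has a least point $y_*$. If there is a last $v$ with $P_v\ne0$, then $F$ is an exponential polynomial with at most $n([y_*,v])-1$ real zeros, contrary to the hypothesis. Otherwise there are arbitrarily large dominant $v$. Taking $u<y_*$ makes $H^-=0$, and $(*)$ gives $\kappa(n([y_*,v])-1)\le n([y_*,v])+C_0$. This is false for large $v$.

Now suppose $Y$ is unbounded below. Fix a dominant point, and rescale $t$ so that it is $v=0$. Choose $1<\beta<\kappa'<\kappa$, and put $u=-\beta x$ and $\tau=e^{-x}/R$, with $x$ large. For $y<u$, the differential operator has $O(|y|)$ factors, each acting on $P_y$ with norm $O(e^{|y|})$. On $[\tau,R]$, the corresponding term of $H^-$ and its first $p$ derivatives are therefore bounded by
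\[
\exp\big(Cy^2-R^{-1}e^{(1-1/\beta)|y|}\big).
\]
The sum over $y<u$ tends to zero as $x\to\infty$, so $(*)$ applies. With $\mu(x)=n([-x,0])$ it gives $\kappa(\mu(x)-1)\le\mu(\beta x)+C_0$. Since $\mu(x)\to\infty$, we get $\mu(\beta x)\ge\kappa'\mu(x)$ for all large $x$. This contradicts $\mu(x)=O(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:count}]
Let $X=\{\log t_r\}$ and $\Phi_b(x)=e^{x/2}\sum_kb_k\varphi_k(e^x)$. By Lemma \ref{L:basis}, it suffices to show that $\sum_X|\Phi_b|^2\ge c\|b\|_2^2$ for real, finitely supported $b$. We claim that for each $\epsilon>0$ there is $K$ such that, for all $b$ and $k$,
\[
|b_k|\le K\max_{x\in X,\ |x-y_k|\le K}|\Phi_b(x)|+\epsilon\max_me^{-|y_m-y_k|/4}|b_m|.
\]
Squaring and summing over $k$ then gives $\|b\|_2^2\le C_K\sum_X|\Phi_b|^2+C\epsilon^2\|b\|_2^2$, which suffices for small $\epsilon$.

If the claim fails, take counterexamples with $K\to\infty$, normalize $b_k=1$, and translate $y_k$ to $0$. Then $|b_m|\le\epsilon^{-1}e^{|y_m|/4}$, and $|\Phi_b|\le1/K$ on $X\cap[-K,K]$. Along a subsequence, the separated sets $X$ and $\{y_m\}$, the multiplicities and the coefficients all converge. The functions $\Phi_b$ converge locally uniformly, since $|\psi_j(x)|\le Ce^{-|x|/2}$. Their limit is $e^{x/2}F(e^x)$, with $F$ as in Lemma \ref{L:unique} and $P_0\ne0$, and it vanishes on the limit of $X$. Because $X$ is separated, the counts \eqref{E:count} pass to the limit. This contradicts Lemma \ref{L:unique}.
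\end{proof}

\end{document}
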